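\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\ZZ}{{\mathcal Z}}
\newcommand{\bM}{{\bf M}}

\begin{document}
\title{Undecidability of the frame set problem for Gabor systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The frame set of a window $\phi$ consists of the pairs $(a,b)$ for which the Gabor system $\G(\phi,a\Z\times\Z/b)$ is a frame. For the characteristic function of an interval, Dai and Sun determined this set and gave a finite-step procedure that decides membership in it. We show that the general problem has no solution of this kind. There is a finite union of intervals with integer endpoints for which no finite-step procedure exists. Every Diophantine equation is encoded in the frame set of such a union, and in that of a finite sum of integer shifts of the B-spline of any prescribed order. Consequently there is one set $E\subset\R$ for which no algorithm decides whether a given rational square lies in the frame set of $\chi_E$. Finally, in every dimension $d\ge1$ there is one lattice $\Z^d\times\Z^d/b$ over which the frame property of polyhedral sets is undecidable. One may take $b=e$ for $d=2$ and $b=\sqrt2$ for $d\ge3$, and in these cases the same holds for splines of any smoothness.
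\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a window $\phi\in L^2(\R^d)$ and numbers $a,b>0$, consider the \emph{Gabor system}
$$
\G(\phi,a\Z^d\times\Z^d/b):=\{e^{-2\pi i n\cdot t/b}\phi(t-ma):\ m,n\in\Z^d\}.
$$
It is a \emph{frame} if the sum of $|\langle f,g\rangle|^2$ over its members $g$ lies between two positive constant multiples of $\|f\|_2^2$ for all $f\in L^2(\R^d)$. As in \cite{DS}, the frequency spacing is written $1/b$, so that the necessary density condition reads $a\le b$. For $d=1$, the \emph{frame set} $\F(\phi)$ is the set of all pairs $(a,b)$ that give a frame. To determine it is a central problem of Gabor analysis \cite{CK,Gr}.

\smallskip

The problem has been solved for the Gaussian \cite{Ly,SW}, for totally positive functions \cite{GS,GRS,TP}, for a class of rational functions \cite{BKL}, and recently for the first Hermite function \cite{FP}. Among compactly supported windows, the basic case is the characteristic function of an interval. After the work of Janssen \cite{Ja} and of Gu and Han \cite{GH}, this \emph{$abc$-problem} was settled by Dai and Sun \cite{DS}. Their answer has fourteen cases, and it comes with a procedure that decides any instance in finitely many steps. Dai and Zhu \cite{DZ} then treated the Haar function. Belov and Kulikov \cite{BK} showed that a generic window supported on an interval gives a frame at all admissible parameters of irrational density. For B-splines, new obstructions continue to be found \cite{LN,Le}.

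\smallskip

One may therefore hope for a general solution, at least for step functions and splines. Casazza and Kalton \cite{CK} gave a first warning. For $a=b=1$ and $E$ a finite union of intervals with integer endpoints, the frame property of $\chi_E$ amounts to Littlewood's question of whether a polynomial with coefficients $0$ and $1$ vanishes on the unit circle. Each instance of that question is nevertheless decidable. Dai and Sun suggested, in view of Janssen's results, that frame sets might be arbitrarily complicated.

In this paper we prove that they are, in the sense of computability theory, and that the general problem is unsolvable already for finite unions of intervals. This happens for a fixed window and varying lattice (Theorems \ref{thm1}--\ref{thm3}), and for a fixed lattice and varying window (Theorem \ref{thm4}). We know of no earlier undecidability result for Gabor frames. Results of the same nature are known for piecewise affine dynamics \cite{Mo}, spectral gaps of spin systems \cite{CPW} and translational tilings \cite{GT}. In our setting the underlying dynamics is only a rotation of a circle or a torus, and the operators are linear of finite range. The computation has to be extracted from the continued fraction of the rotation number.

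\smallskip

Section \ref{sec2} states the main theorems. In Section \ref{sec3} we embed systems of linear difference equations in Gabor systems. In Section \ref{sec4} we construct linear systems that read continued fractions. Section \ref{sec5} contains the proofs on the line, and Section \ref{sec6} those in higher dimensions.

\smallskip

Throughout, $\chi_E$ is the characteristic function of $E$, and $B_N$ is the $N$-fold convolution of $\chi_{[0,1)}$. We write $|\cdot|$ for the maximum norm of a vector, $\|\cdot\|$ for $\ell^2$-norms, $\|x\|_{\Z}$ for the distance from $x$ to $\Z$, and $x_+=\max(x,0)$. Constants in $\lesssim$ and $\asymp$ may depend on the window and the lattice, but not on the sequences being estimated or on the variable $t$. A real number is \emph{computable} if an algorithm approximates it to any requested accuracy.

\section{Main Theorems}\label{sec2}

We begin with the kind of answer obtained in \cite{DS}. A \emph{finite-step procedure} is a program that starts from its real inputs and finitely many real constants, and stops on every input. At each step it may perform an exact arithmetic operation, take an integer part, or branch on the sign of a number already computed. It may also test whether such a number is rational, and if so obtain its numerator and denominator. For an interval $I$, Theorems 2.1--2.5 and Appendix A of \cite{DS} (numbered as in the arXiv version) give a finite-step procedure that decides whether $(a,b)\in\F(\chi_I)$.

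\begin{thm}\label{thm1}
There is a finite union $E$ of bounded intervals with integer endpoints such that no finite-step procedure decides, given $(a,b)$, whether $\G(\chi_E,a\Z\times\Z/b)$ is a frame.
\end{thm}

Next we show that all Diophantine equations occur in frame sets. For $0<\omega\le1$ put
$$
\nu(\omega)=\Big\lfloor\frac1{2\omega}\Big\rfloor,\qquad \Theta\omega={\rm dist}(1/\omega,2\Z)\in[0,1],
$$
and put $\Theta0=0$. The map $\Theta$ generates the continued fraction with even partial quotients, see \cite{KL}. For an integer polynomial $P$ in $k$ variables, define
$$
\ZZ_P:=\big\{\omega\in[0,1]:\ \Theta^k\omega>0,\ \ P\big(\nu(\omega),\nu(\Theta\omega),\ldots,\nu(\Theta^{k-1}\omega)\big)=0\big\}.
$$
Given an integer $\nu\ge0$ and $\omega'\in(0,1]$, the number $\omega=1/(2\nu+2-\omega')$ satisfies $\nu(\omega)=\nu$ and $\Theta\omega=\omega'$. Hence every zero of $P$ in nonnegative integers comes from a point of $\ZZ_P$.

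We use windows of the form
\begin{equation}\label{window}
\phi=\sum_{j\in K}B_N(\cdot-j),\qquad K\subset\Z\ \text{finite}.
\end{equation}
For $N=1$ these are the characteristic functions of finite unions of intervals with integer endpoints. Given positive integers $p,q$ and $\epsilon\in(0,1)$, introduce the coordinates and the region
\begin{equation}\label{coord}
\ell=b-qa,\quad \omega=\frac a\ell-p,\qquad \Omega=\{(a,b):\ |\ell-N|<\epsilon,\ 0<\omega<\epsilon\}.
\end{equation}

\begin{thm}\label{thm2}
From $N\ge1$ and an integer polynomial $P$ in $k\ge1$ variables, one can compute a window \eqref{window}, integers $p,q$ and a rational $\epsilon$ such that the following statements hold for $(a,b)\in\Omega$.
\begin{itemize}
\item[(i)] If $\omega\notin\ZZ_P$, and either $\ell\ne N$ or $N=1$, then $\G(\phi,a\Z\times\Z/b)$ is a frame.
\item[(ii)] If $\omega\in\ZZ_P$ and $\ell=N$, then $\G(\phi,a'\Z\times\Z/b')$ is incomplete for all $(a',b')$ in a neighborhood of $(a,b)$.
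\end{itemize}
\end{thm}

Thus for $N=1$ the frame set meets the segment $\Omega\cap\{\ell=1\}$ exactly in the complement of $\ZZ_P$. By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Ma}, every recursively enumerable set of nonnegative integers is the set of first coordinates of the nonnegative integer zeros of an integer polynomial. This leads to the next theorem.

\begin{thm}\label{thm3}
Let $N\ge1$, and let $S$ be a recursively enumerable set of positive integers. There are a window \eqref{window} and a computable sequence of open convex quadrilaterals $U_n$ with rational vertices such that, for all sufficiently large $n$,
\begin{itemize}
\item[(i)] if $n\notin S$, then $U_n\subset\F(\phi)$;
\item[(ii)] if $n\in S$, then $\G(\phi,a\Z\times\Z/b)$ is incomplete for all $(a,b)$ in a nonempty open subset of $U_n$.
\end{itemize}
For $N=1$ the sets $U_n$ can be taken to be squares with sides parallel to the axes.
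\end{thm}

Taking an undecidable $S$, we obtain one window for which the inclusion $U\subset\F(\phi)$ is undecidable. Because of the gap between (i) and (ii), it does not help to ask only about almost every lattice, about irrational densities, or about rational densities. Nor does it help to replace the frame property by completeness, or to require $\phi\in C^r$.

\smallskip

Finally we fix the lattice. A \emph{two-counter machine} is a finite program acting on two nonnegative integers, both initially zero. An instruction either halts, or increases a counter by one and jumps, or tests a counter, decreases it by one if it is positive, and jumps according to the outcome. No algorithm decides whether a given two-counter machine halts \cite[Chapter 14]{Mi}.

\begin{thm}\label{thm4}
Let $d$ and $b>1$ satisfy one of the following conditions.
\begin{itemize}
\item[(I)] $d=1$, and $b$ is the computable irrational number constructed in Subsection \ref{sec53}.
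\item[(II)] $d=2$, and $b$ is any computable irrational number with unbounded partial quotients, for instance $b=e$.
\item[(III)] $d\ge3$, and $b$ is any computable irrational number, for instance $b=\sqrt2$.
\end{itemize}
Then an algorithm assigns to each two-counter machine a finite union $E$ of bounded polytopes with vertices in $(\Q+b\Q)^d$ such that
$$
\G(\chi_E,\Z^d\times\Z^d/b)\ \text{is a frame if and only if the machine halts.}
$$
In cases {\rm(II)} and {\rm(III)}, for any given $r\ge0$, one can replace $\chi_E$ by a nonnegative, compactly supported, piecewise polynomial function of class $C^r$ defined over $\Q(b)$.
\end{thm}

For example, one can write down a finite union of polygons that generates a frame over $\Z^2\times\Z^2/e$ if and only if Zermelo--Fraenkel set theory is inconsistent.

Our windows are constructed for the purpose, and the theorems say nothing about the frame set of an individual B-spline. We also do not know whether Theorem \ref{thm4} holds for a quadratic irrational $b$ when $d\le2$.

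\section{Gabor Frames and Local Linear Systems}\label{sec3}

In this section, we show how to embed a system of linear difference equations in a Gabor system.

Let $\Gamma=\Z^d\times\Z^d$, $\Gamma_a=\Z^d\times\{0\}$ and $\Gamma_b=\{0\}\times\Z^d$. For $\gamma=(m,n)$ write $\gamma^*=ma+nb$. Let $\phi$ be real, bounded and compactly supported. We regard the matrix $(\phi(t+ma+nb))_{m,n}$ as an operator from $\ell^2(\Gamma/\Gamma_a)$ to $\ell^2(\Gamma/\Gamma_b)$,
$$
(\bM(t)Z)(\gamma)=\sum_{\lambda\in\Gamma_b}\phi(t+\gamma^*+\lambda^*)Z(\gamma+\lambda).
$$
These operators are uniformly bounded. With $Z_{f,t}(m,n)=f(t+nb)$, Parseval's identity gives
\begin{equation}\label{fiber}
\sum_{g\in\G(\phi,a\Z^d\times\Z^d/b)}|\langle f,g\rangle|^2=b^d\int_{\R^d/b\Z^d}\|\bM(t)Z_{f,t}\|^2dt .
\end{equation}
Hence the Gabor system is a frame if and only if $\|\bM(t)Z\|\gtrsim\|Z\|$ for almost every $t$ and all $Z$. This is the criterion of Ron and Shen \cite{RS}.

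\subsection{Local systems and their windows}
Let $V$ be a finite set, and let $z=(z_i)_{i\in V}$ with $z_i\in\ell^2(\Gamma)$. A \emph{local system} is a finite list of expressions
\begin{equation}\label{local}
(L_tz)_\mu(\gamma)=\sum_{i\in V_\mu}\rho_{\mu,i}(t+\gamma^*)\,z_i(\gamma+\sigma_{\mu,i}),\qquad 1\le\mu\le M.
\end{equation}
Here $V_\mu\subset V$, the weights $\rho_{\mu,i}$ are bounded real functions supported in $[-8,8]^d$, and the shifts $\sigma_{\mu,i}\in\Gamma$ satisfy $|\sigma_{\mu,i}^*|\le3$. Put $Q=[-2,2]^d$. We call $z$ \emph{$t$-confined} if $z_i(\gamma)=0$ whenever $t+\gamma^*\notin Q$.

A \emph{placement} consists of elements $u_i,v_\mu\in\Gamma$ and a bounded, compactly supported function $\phi_0\ge0$ with the following properties.
\begin{itemize}
\item[(P1)] The points $u_i^*+ma$, $(i,m)\in V\times\Z^d$, have mutual distances greater than $13$.
\item[(P2)] The function $\Phi(y):=\sum_{m\in\Z^d}\phi_0(y+ma)^2$ is bounded away from zero outside the \emph{cells} $u_i^*+ma+Q$.
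\item[(P3)] The sets ${\rm supp}\,\phi_0+nb$ and $v_\mu^*+[-8,8]^d+nb$, where $n\in\Z^d$ and $1\le\mu\le M$, are pairwise disjoint.
\end{itemize}
Let $\kappa_{\mu,i}$ be the unique element of $(v_\mu+\Gamma_b)\cap(u_i+\sigma_{\mu,i}+\Gamma_a)$. Define
\begin{equation}\label{phi}
\phi=\phi_0+\sum_{\mu=1}^M\sum_{i\in V_\mu}\rho_{\mu,i}(\cdot-\kappa_{\mu,i}^*)
\end{equation}
and
$$
\E_t(z)=\|L_tz\|^2+\sum_{i\in V}\sum_{\gamma\in\Gamma}\Phi(u_i^*+t+\gamma^*)|z_i(\gamma)|^2 .
$$

\begin{prop}\label{embed}
The summands in \eqref{phi} have disjoint supports, and the following statements hold.
\begin{itemize}
\item[(i)] $\G(\phi,a\Z^d\times\Z^d/b)$ is a frame if and only if $\E_t(z)\gtrsim\|z\|^2$ for almost every $t$ and all $t$-confined $z$.
\item[(ii)] If one vector $z\ne0$ is $t$-confined and satisfies $\E_t(z)=0$ for all $t$ in a nonempty open set, then $\G(\phi,a\Z^d\times\Z^d/b)$ is incomplete.
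\end{itemize}
\end{prop}

Before the proof we make two remarks on its use.

\begin{rem}\label{signs}
We may allow integer coefficients in \eqref{local}, and several occurrences of one unknown in an expression. Indeed, let $\rho$ be a weight with $\rho\ge1$ on $Q$. Adjoining an unknown $z'$ and the expression $\rho(t+\gamma^*)(z'(\gamma)+z_i(\gamma))$ creates a copy of $-z_i$, and doing this twice creates a copy of $z_i$. Replace each term with coefficient $c$ by $|c|$ terms with coefficient one, each using its own copy of ${\rm sgn}(c)z_i$. The result has the form \eqref{local}.

The new expressions control $\|z'+z_i\|$, so a lower bound for the old system gives one for the new system. Conversely, a vector for the old system extends by exact copies to a vector for the new one. The extension has comparable norm, the same support in $\Gamma$, and the same value of $\|L_tz\|$.
\end{rem}

\begin{rem}\label{standard}
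Let $b/a=[a_1;a_2,\ldots]>1$ be irrational. Let $r_0=b$, $r_1=a$ and $r_{k+1}=r_{k-1}-a_kr_k$ be the remainders in Euclid's algorithm. Each pair $r_{k-1},r_k$ is a basis of $a\Z+b\Z$, and $r_k\to0$. Fix $k$ and dilate so that $r_{k-1}=1$. Then $r_k=\alpha\in(0,1)$ with $1/\alpha=[a_k;a_{k+1},\ldots]$, and $\gamma\mapsto\gamma^*$ identifies $\Gamma$ with $\Z^d+\alpha\Z^d$. For large $k$ the dilated parameters satisfy
\begin{equation}\label{room}
a>20\,\#V+20,\qquad b-a>20M+20.
\end{equation}
Write $V=\{1,\ldots,\#V\}$, and choose
$$
u_i^*=20i\,(1,\ldots,1),\qquad v_\mu^*=(a+20\mu)(1,\ldots,1).
$$
Then (P1) holds, and (P3) holds for every $\phi_0$ supported in $[-1,a+1]^d$. This passage to a smaller rotation is a concrete form of Rieffel's Morita equivalence of rotation algebras \cite{Ri}.
\end{rem}

\subsection{Proof of Proposition \ref{embed}}
For distinct $i,j\in V_\mu$, (P1) gives $\kappa_{\mu,i}\ne\kappa_{\mu,j}$. So the summands in \eqref{phi} are supported in different members of the family in (P3).

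By (P3), a nonzero row of $\bM(t)$ is of one of two kinds. Either it has a single nonzero entry, which comes from $\phi_0$, or it is the row $\gamma+v_\mu+\Gamma_b$ for a unique pair $(\mu,\gamma)$ with $|t+\gamma^*|\le8$. In the second case its entries are $\rho_{\mu,i}(t+\gamma^*)$, in the columns $\gamma+\kappa_{\mu,i}+\Gamma_a$. Therefore
\begin{align}\label{identity}
\|\bM(t)Z\|^2={}&\sum_{\gamma\in\Gamma/\Gamma_a}\Phi(t+\gamma^*)|Z(\gamma)|^2\\
&+\sum_\mu\sum_{\gamma\in\Gamma}\Big|\sum_{i\in V_\mu}\rho_{\mu,i}(t+\gamma^*)Z(\gamma+\sigma_{\mu,i}+u_i)\Big|^2.\nonumber
\end{align}
Write $Z=Z_1+Z_2$, where $Z_1$ is the restriction of $Z$ to those $\gamma$ for which $t+\gamma^*$ lies in a cell. By (P2), $\|Z_2\|\lesssim\|\bM(t)Z\|$, and hence $\|\bM(t)Z_1\|\lesssim\|\bM(t)Z\|$. So the Ron--Shen criterion need only be tested on vectors with $Z=Z_1$.

By (P1), such vectors correspond isometrically to the $t$-confined vectors, through
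$$
z_i(\gamma)=Z(\gamma+u_i)\chi_Q(t+\gamma^*).
$$
If $|t+\gamma^*|\le11$, the only cell that can contain $u_i^*+t+\gamma^*$ is $u_i^*+Q$, so that $Z(\gamma+u_i)=z_i(\gamma)$. Thus \eqref{identity} becomes $\|\bM(t)Z\|^2=\E_t(z)$, which proves (i).

In the situation of (ii), one vector $Z\ne0$ satisfies $\bM(t)Z=0$ for all $t$ in a cube $O$ of side less than $b$. By \eqref{fiber}, the function $\sum_nZ(0,n)\chi_O(\cdot-nb)$ is orthogonal to the Gabor system. \qed

\section{Linear Systems along Rotation Words}\label{sec4}

In this section, we construct the linear systems to be used in dimension one.

For $x,y>0$, let $R$ be the bijection of $[-x,y)$ given by $R\xi=\xi+y$ for $\xi<0$ and $R\xi=\xi-x$ for $\xi\ge0$. An orbit defines a \emph{rotation word} $s\in\{0,1\}^\Z$, with $s_n=0$ if $R^n\xi<0$ and $s_n=1$ otherwise. Its \emph{slope} is $\beta=y/(x+y)$. Since $R^j\xi-R^i\xi=(j-i)y-(x+y)\sum_{n=i}^{j-1}s_n$, we have
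\begin{equation}\label{balance}
\Big|\sum_{n=i}^{j-1}s_n-(j-i)\beta\Big|<1\qquad\text{for all } i\le j.
\end{equation}
For $0\le\beta\le1$, let $\W_\beta$ be the set of all words satisfying \eqref{balance}. It is shift-invariant and closed in the product topology.

A \emph{chain system} $\Sigma=(F,G,H_0,H_1)$ consists of rational matrices with the same number $r$ of columns, where $F$ and $G$ have the same size. For a word $s$ and a sequence $w=(w_n)_{n\in\Z}$ in $\C^r$, put
$$
D_sw=(Gw_{n+1}-Fw_n,\ H_{s_n}w_n)_{n\in\Z}.
$$
A \emph{solution along $s$} is a sequence with $D_sw=0$. We say that $\Sigma$ is
\begin{itemize}
\item \emph{stable} at $\beta$ if, for some $c>0$, $\|D_sw\|\ge c\|w\|$ for all $w\in\ell^2$ and all rotation words $s$ of slope $\beta$;
\item \emph{unstable} at $\beta$ if $\inf_{\|w\|=1}\|D_sw\|=0$ for every such word;
\item \emph{degenerate} at $\beta$ if there is a nonzero, finitely supported solution along every such word.
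\end{itemize}

\begin{prop}\label{dioph}
From an integer polynomial $P$ one can compute a chain system which, for $0<\beta<1$, is degenerate at $\beta$ if $\beta\in\ZZ_P$ and stable at $\beta$ otherwise.
\end{prop}

\begin{prop}\label{torsion}
From an odd integer $m\ge3$ one can compute a chain system $\Sigma_m$ with the following properties. Let $x/y=[a_1;a_2,\ldots]>1$ be irrational, and let $\beta=y/(x+y)$.
\begin{itemize}
\item[(i)] If the $a_k$ are unbounded and all divisible by $m$, then $\Sigma_m$ is unstable at $\beta$.
\item[(ii)] If, for some $k$, $m$ divides $a_1,\ldots,a_{k-1}$ and $a_k-1$, then $\Sigma_m$ is stable at $\beta$.
\end{itemize}
\end{prop}

We need two lemmas. The first is a version of the known principle that stability of a band matrix does not depend on the sequence space, cf.\ \cite{SS,GRS}. The second is a variant of the usual recoding of Sturmian words, cf.\ \cite[Chapter 2]{Lo}.

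\begin{lem}\label{compact}
Let $\W$ be a closed, shift-invariant set of words. If a chain system has no nonzero bounded solution along any $s\in\W$, then there is $c>0$ such that $\|D_sw\|\ge c\|w\|$ for all $s\in\W$ and $w\in\ell^2$.
\end{lem}

\begin{lem}\label{gaps}
Let $s\in\W_\beta$ with $\beta>0$. Let $(n_m)_{m\in\Z}$ be the positions of the ones of $s$ in increasing order, and let $s'_m\in\{0,1\}$ be the parity of the gap $j_m=n_m-n_{m-1}$. Then $s'\in\W_{\Theta\beta}$, and every odd gap equals $2\nu(\beta)+1$.
\end{lem}

We first prove the propositions, taking the lemmas for granted.

\subsection{Reading a continued fraction}

\begin{proof}[Proof of Proposition \ref{dioph}]
We prove the following claim by induction on $k\ge0$.

\smallskip
\emph{Let $P(\xi,\nu_1,\ldots,\nu_k)$ be an integer polynomial, where $\xi$ is a vector of parameters. One can compute rational matrices $F,G,H_0$ and a matrix $H_1(\xi)$ over $\Q[\xi]$ such that the following holds for all integer vectors $\xi$, all $\beta\in[0,1]$ and all $s\in\W_\beta$. If $\beta\in\ZZ_{P(\xi,\cdot)}$, there is a nonzero, finitely supported solution along $s$. Otherwise, every solution with $w_n\to0$ as $n\to+\infty$ is zero.}
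\smallskip

For $k=0$, take the scalars $F=G=0$, $H_0=1$ and $H_1=P(\xi)$. The claim holds because $s$ contains a one exactly when $\beta>0$.

Let $k\ge1$. Apply the claim for $k-1$, with parameters $(\xi,\nu_1)$, to obtain $F',G',H_0',H_1'(\xi,\nu_1)$ with $r$ columns. Let $D\ge0$ bound the degree of $H_1'$ in $\nu_1$, and put
$$
\vartheta(j)=\big(j^i,\ (-1)^jj^i\big)_{0\le i\le D}\in\Z^{2D+2}.
$$
On $\C^r\otimes\C^{2D+2}$ there are rational linear maps $U$ and $\Pi$, and a linear map $\Psi(\xi)$ over $\Q[\xi]$, such that
$$
U(w\otimes\vartheta(j))=w\otimes\vartheta(j+1),\qquad \Pi(w\otimes\vartheta(j))=w,
$$
$$
\Psi(\xi)(w\otimes\vartheta(j))=\frac{1+(-1)^j}2H_0'w+\frac{1-(-1)^j}2H_1'\Big(\xi,\frac{j-1}2\Big)w .
$$
By the binomial formula, $U$ is triangular with diagonal entries $\pm1$.

The new chain system has unknowns $w_n=(X_n,Y_n)$, with both components in $\C^r\otimes\C^{2D+2}$. The matrices $F,G$ express $X_{n+1}=Y_n$. The matrix $H_0$ expresses $Y_n=UX_n$. The matrix $H_1(\xi)$ expresses
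\begin{equation}\label{letter1}
Y_n=\Pi Y_n\otimes\vartheta(1),\qquad \Psi(\xi)X_n=0,\qquad G'\Pi Y_n=F'\Pi X_n .
\end{equation}

If $\beta=0$, then $s=0$ and $X_{n+1}=UX_n$. The eigenvalues of $U$ have modulus one, so only the zero solution tends to zero. This is as required, since $0\notin\ZZ_{P(\xi,\cdot)}$.

If $\beta>0$, use the notation of Lemma \ref{gaps}. All the equations except the last two in \eqref{letter1} say precisely that $Y_n=X_{n+1}$ and
$$
X_n=w_m'\otimes\vartheta(n-n_{m-1}),\qquad n_{m-1}<n\le n_m,
$$
for some vectors $w'_m\in\C^r$. By Lemma \ref{gaps}, the last two equations then say that $(w_m')$ solves the system $(F',G',H_0',H_1'(\xi,\nu(\beta)))$ along $s'\in\W_{\Theta\beta}$. This bijection between solutions preserves finite support in both directions, and $w_n\to0$ implies $w_m'=\Pi X_{n_m}\to0$. Moreover, $\beta\in\ZZ_{P(\xi,\cdot)}$ if and only if $\Theta\beta\in\ZZ_{P(\xi,\nu(\beta),\cdot)}$. The claim follows.

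Now use the claim without parameters, and replace $F$ by $2F$. A sequence $(w_n)$ solves the new system exactly when $(2^{-n}w_n)$ solves the old one. So the new system is degenerate on $\ZZ_P$. For $\beta\notin\ZZ_P$ it has no nonzero bounded solution along any $s\in\W_\beta$, and Lemma \ref{compact} gives stability.
\end{proof}

\subsection{Transfer matrices of finite order}

\begin{proof}[Proof of Proposition \ref{torsion}]
Let $J$ be the companion matrix of $1+X+\cdots+X^{m-1}$, and put
$$
A_0=\begin{pmatrix}J&2mI\\0&I\end{pmatrix},\qquad A_1=\begin{pmatrix}I&0\\2mI&J\end{pmatrix}.
$$
Then $A_0^m=A_1^m=I$. Let $\Sigma_m$ be the recursion $w_{n+1}=A_{s_n}w_n$. It is a chain system in the unknowns $(w_n,w_n')$, with equations $w_{n+1}=w_n'$ and $w'_n=A_{s_n}w_n$.

For a positive integer $j$ with $x>jy$, the first return map of $R$ to $[-(x-jy),y)$ is the map $R$ for the lengths $(x-jy,y)$. Up to a shift, the original word is obtained from the induced word by the substitution $1\mapsto10^j$, $0\mapsto0$. Likewise, for $y>jx$, passing to $(x,y-jx)$ corresponds to $0\mapsto01^j$, $1\mapsto1$.

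Follow Euclid's algorithm. For each $k$, a rotation word $s$ of slope $\beta$ is then a shift of $S_1\cdots S_{k-1}(s')$, where $S_i$ is one of these substitutions with $j=a_i$, and
\begin{equation}\label{runs}
\begin{gathered}
\text{one letter of $s'$ is isolated, and}\\
\text{the other occurs in runs of length $a_k$ or $a_k+1$.}
\end{gathered}
\end{equation}
If $m$ divides $a_1,\ldots,a_{k-1}$, the product of the matrices along the block $S_1\cdots S_{k-1}(i)$ is $A_i$, for $i=0,1$.

(i) The word $s$ contains $a_k$ consecutive blocks with the same product $A_i$. Start the recursion with a unit vector at the beginning of these blocks, and set it to zero outside them. At the ends of the blocks the vectors have norms comparable to one, because $A_i$ has finite order. Hence $\|w\|\gtrsim\sqrt{a_k}$ and $\|D_sw\|\lesssim1$, with constants independent of $k$.

(ii) The shifts of all words $S_1\cdots S_{k-1}(s')$, with $s'$ satisfying \eqref{runs}, form a closed invariant set. By Lemma \ref{compact} and the invertibility of $A_0$ and $A_1$, it suffices to show that a bounded solution along such an $s'$ is zero.

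Diagonalizing $J$, we may replace it by an $m$-th root of unity $\zeta\ne1$, and write $w_n=(f_n,g_n)\in\C^2$. Each run of $s'$ has length congruent to some $j\in\{1,2\}$ modulo $m$. A run of zeros acts by $(f,g)\mapsto(\zeta^jf+\tau_jg,\,g)$, and a run of ones by $(f,g)\mapsto(f,\,\zeta^jg+\tau_jf)$. Here $\tau_1=2m$ and $\tau_2=2m(1+\zeta)$. As $m$ is odd, $|1+\zeta|\ge2\sin(\pi/(2m))\ge2/m$, so $|\tau_j|\ge4$.

Let $C$ be the supremum of $\max(|f_n|,|g_n|)$ over the boundaries between runs. Each boundary adjoins a run of zeros, which gives $4|g_n|\le2C$. It also adjoins a run of ones, which gives $4|f_n|\le2C$. Hence $C=0$.
\end{proof}

\subsection{Proofs of the two lemmas}

\begin{proof}[Proof of Lemma \ref{compact}]
Suppose not. For each positive integer $L$, choose $s\in\W$ and $w\ne0$ with $\|D_sw\|\le\|w\|/L$. The cutoffs $\psi_k(n)=(1-|n-k|/L)_+$ satisfy
$$
\sum_k\psi_k(n)^2\asymp L,\qquad \sum_k(\psi_k(n+1)-\psi_k(n))^2=2/L.
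$$
Hence $\sum_k\|D_s(\psi_kw)\|^2\lesssim L^{-2}\sum_k\|\psi_kw\|^2$. Some nonzero $v=\psi_kw$ therefore satisfies
$$
\|D_sv\|\lesssim L^{-1}\|v\|\lesssim L^{-1/2}\sup_n|v_n|.
$$
Shift and normalize so that $|v_0|=\sup_n|v_n|=1$, and let $L\to\infty$. A subsequence of the pairs $(s,v)$ converges pointwise to a word in $\W$ and a nonzero bounded solution along it. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{gaps}]
By \eqref{balance}, the ones occur with bounded gaps. Let $k\ge1$ and $L=n_{m+k}-n_m$. Apply \eqref{balance} to the closed and to the open interval with endpoints $n_m$ and $n_{m+k}$. This gives $(L-1)\beta<k<(L+1)\beta$, that is,
\begin{equation}\label{gapsum}
|j_{m+1}+\cdots+j_{m+k}-k/\beta|<1 .
\end{equation}
Write $1/\beta=2l+\sigma\,\Theta\beta$ with $l\in\Z$ and $\sigma=\pm1$. The case $k=1$ shows that $j_m=2l+\sigma s_m'$. Then \eqref{gapsum} says that $s'\in\W_{\Theta\beta}$. Finally, an odd gap $2\nu+1$ satisfies $2\nu<1/\beta<2\nu+2$, so $\nu=\nu(\beta)$.
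\end{proof}

\section{Gabor Systems on the Line}\label{sec5}

In this section, we prove Theorems \ref{thm1}--\ref{thm3} and case (I) of Theorem \ref{thm4}. The window \eqref{phi} depends on the lattice in general. The main step is to find one window that serves a whole region of lattices.

\begin{thm}\label{realize}
From a chain system $\Sigma$ and $N\ge1$, one can compute a window \eqref{window} and $p,q,\epsilon$ as in \eqref{coord} such that the following statements hold for $(a,b)\in\Omega$ and $\beta=\omega/(1+2\omega)$.
\begin{itemize}
\item[(i)] If $\Sigma$ is stable at $\beta$, and either $\ell\ne N$ or $N=1$, then $(a,b)\in\F(\phi)$.
\item[(ii)] If $\Sigma$ is degenerate at $\beta$ and $\ell=N$, then the Gabor system is incomplete for all parameters in a neighborhood of $(a,b)$.
\item[(iii)] If $\Sigma$ is unstable at $\beta$ and $\ell=N=1$, then $(a,b)\notin\F(\phi)$.
\end{itemize}
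\end{thm}

For its proof we rewrite a chain system as a system with constant coefficients and prescribed supports.

\begin{lem}\label{strip}
Let $e_0,e_1$ be a basis of $\Gamma=\Z^2$ with $e_0^*=x>0$ and $e_1^*=y>0$, and let $\beta=y/(x+y)$. From a chain system $\Sigma$ one can compute, independently of $x$ and $y$,
\begin{itemize}
\item a finite set $V$, divided into pairs $\{i,i'\}$;
\item for each pair, a choice of $I_i=I_{i'}$ among $[0,x)$ and $[0,y)$;
\item expressions $(Lz)_\mu(\gamma)=\sum_{i\in V_\mu}z_i(\gamma+\sigma_{\mu,i})$, $1\le\mu\le M$, with $\sigma_{\mu,i}\in\{0,e_0,e_0-e_1\}$, which include all the sums $z_i(\gamma)+z_{i'}(\gamma)$,
\end{itemize}
with the following properties. Call $z$ \emph{$t$-admissible} if $z_i(\gamma)=0$ whenever $t+\gamma^*\notin I_i$.
\begin{itemize}
\item[(i)] If $\Sigma$ is stable at $\beta$, then $\|Lz\|\gtrsim\|z\|$ for all $t$ and all $t$-admissible $z$.
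\item[(ii)] If $\Sigma$ is degenerate at $\beta$, then for every $t$ there is a nonzero, finitely supported, $t$-admissible $z$ with $Lz=0$.
\item[(iii)] If $\Sigma$ is unstable at $\beta$, then for no $t$ is $L$ bounded below on the $t$-admissible vectors.
\end{itemize}
\end{lem}

\subsection{Proofs of Theorems \ref{thm1}--\ref{thm3}}
In this subsection we assume Theorem \ref{realize}. The first proof follows the pattern of the undecidability proofs over the reals in \cite[Chapter 2]{BCSS}.

\begin{proof}[Proof of Theorem \ref{thm1}]
Apply Theorem \ref{realize} to $\Sigma_3$ with $N=1$, and restrict to the segment
$$
(a,b)=(p+\omega,\ q(p+\omega)+1),\qquad 0<\omega<\epsilon.
$$
The slope $\beta$ corresponds to $x/y=1+1/\omega$. Suppose that a finite-step procedure exists, and let $\mathbb K$ be the countable field generated by its constants.

Uncountably many $\omega\in(0,\epsilon)$ satisfy condition (i) of Proposition \ref{torsion}. Choose one, $\omega_0$, which is transcendental over $\mathbb K$. It does not give a frame. Follow the finitely many steps of the procedure at $\omega_0$, treating the integers that it extracts as constants. Every number computed is $f(\omega_0)$ for a rational function $f$ over $\mathbb K$. If $f$ is not constant, then $f(\omega)$ is irrational for every $\omega$ transcendental over $\mathbb K$, and its sign and integer part are constant near $\omega_0$. By induction on the steps, the procedure gives the same answer at all $\omega$ near $\omega_0$ that are transcendental over $\mathbb K$.

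Now keep a long initial part of the continued fraction of $1+1/\omega_0$, let the next partial quotient be $1$, and continue arbitrarily. This produces uncountably many $\omega$ as close to $\omega_0$ as we wish. By Proposition \ref{torsion}(ii) they all give frames, and some of them are transcendental over $\mathbb K$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Since $1/\beta=1/\omega+2$, we have $\Theta\beta=\Theta\omega$ and $\nu(\beta)=\nu(\omega)+1$. Apply Proposition \ref{dioph} to $P(\nu_1-1,\nu_2,\ldots,\nu_k)$, and then Theorem \ref{realize}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Choose $P$ so that the first coordinates of its nonnegative integer zeros form the set $\{4^n:n\in S\}$, and apply Theorem \ref{thm2}. Let $Q_n$ be the open square of side $8^{-n}$, with sides parallel to the axes, centered at the point where $\ell=N$ and $\omega=(2\cdot4^n)^{-1}$.

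The segment on which $\ell=N$ and $\nu(\omega)=4^n$ ends at this point and has length $O(16^{-n})$. So it lies in $Q_n$ for large $n$. On $Q_n$ we have $\omega=(2\cdot4^n)^{-1}(1+O(2^{-n}))$. For large $n$ it follows that $Q_n\subset\Omega$, and that $4^n$ is the only power of $4$ among the values of $\nu(\omega)$ on $Q_n$.

Thus, if $n\notin S$, then $\omega\notin\ZZ_P$ throughout $Q_n$. If $n\in S$, then $Q_n$ contains a point with $\ell=N$ and $\omega\in\ZZ_P$. The theorem follows with $U_n=Q_n$ for $N=1$, and with $U_n=Q_n\cap\{\ell>N\}$ for $N\ge2$. The latter is a quadrilateral because the construction below gives $q>1$.
\end{proof}

\subsection{One window for a region of lattices}
When the lattice moves, the knots of a fixed window drift away from the endpoints of the intervals $I_i$. We place the two members of each pair so that these drifts can only shrink their common support.

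\begin{proof}[Proof of Theorem \ref{realize}]
After a dilation by $N$, we must construct a window $\sum_{j\in K}B_N(N\cdot-j)$ and work near $\ell=1$. For integers $r<s$ put
$$
h_{[r,s]}=\sum_{j=Nr}^{Ns-N}B_N(N\cdot-j).
$$
This function is positive on $(r,s)$, zero outside $[r,s]$, and equal to one on $[r+1,s-1]$. It is continuous for $N\ge2$, and it equals $\chi_{[r,s)}$ for $N=1$.

\smallskip
\emph{Step 1: the parameters.}
Take $V$ and $L$ from Lemma \ref{strip}. Put $p=20\,\#V$, and choose $q$ with $qp>4p+20M+20$. In $\Gamma$ define
$$
\lambda=(-q,1),\qquad e_1=(1,0)-p\lambda,\qquad e_0=\lambda+e_1 .
$$
Then $e_0,e_1$ is a basis, and
$$
\lambda^*=\ell,\qquad y:=e_1^*=a-p\ell=\omega\ell,\qquad x:=e_0^*=\ell+y.
$$
In particular $y/(x+y)=\beta$. Write $\delta=\ell-1$, and write the length of $I_i$ as $|I_i|=\tau_i\ell+y$ with $\tau_i\in\{0,1\}$.

We work near the \emph{base point} $\delta=y=0$, at which $a=p$ and $b=qp+1$. Each smallness requirement below is one of finitely many strict linear inequalities that hold at the base point. So a suitable $\epsilon$ can be computed.

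\smallskip
\emph{Step 2: the window.}
Choose integers $k_i$, $i\in V$, that represent each of the residues $0,20,\ldots,p-20$ modulo $p$ once. Do so in such a way that, in every pair,
\begin{equation}\label{pair}
-p\le k_i\le-20,\qquad p+20\le k_{i'}\le2p .
\end{equation}
Put $u_i=k_i\lambda$ and $v_\mu=(2p+20\mu)\lambda$. Let $\phi_0$ be the sum, without repetitions, of all the B-splines that occur in one of the functions
\begin{equation}\label{pieces}
h_{[k_i-10,\,k_i]},\qquad h_{[k_i+\tau_i-p,\ k_i+11-p]},\qquad i\in V.
\end{equation}
It is supported in $[-2p,2p]$, and (P1) and (P3) hold near the base point.

Let $c_{\mu,i}\in\Z$ be the value of $\kappa_{\mu,i}^*$ at the base point, and put
$$
\rho_{\mu,i}=h_{[c_{\mu,i}-7,\ c_{\mu,i}+7]}(\cdot+\kappa_{\mu,i}^*).
$$
Near the base point this weight is supported in $[-8,8]$ and equals one on $[-5,5]$, and $|\sigma^*_{\mu,i}|\le3$. Hence $L_tz=Lz$ for $t$-confined $z$. The window \eqref{phi} is
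$$
\phi=\phi_0+\sum_{\mu}\sum_{i\in V_\mu}h_{[c_{\mu,i}-7,\ c_{\mu,i}+7]} .
$$
It does not depend on $(a,b)$. It is a sum of distinct B-splines, since the supports of the summands are disjoint.

\smallskip
\emph{Step 3: the zeros of $\Phi$.}
Translate the second function in \eqref{pieces} by $a=p\ell+y$, and measure positions from $u_i^*=k_i\ell$. The supports of the two functions become
$$
[-10-k_i\delta,\ -k_i\delta]\quad\text{and}\quad\big[\,|I_i|+(p-k_i-\tau_i)\delta,\ 11+y+(p-k_i)\delta\,\big].
$$
Modulo $a$, consecutive points $u_i^*$ are at distance close to $20$. So the second interval for each point overlaps the first interval for the next. The zero set of $\Phi$ is therefore $\bigcup_i(u_i^*+J_i+a\Z)$, where
\begin{equation}\label{J}
J_i=\big[-k_i\delta,\ \ |I_i|+(p-k_i-\tau_i)\delta\big].
\end{equation}
Here the right endpoint is to be omitted if $N=1$, and $J_i$ is empty if its endpoints are in reverse order. Near the base point, $I_i$ and $J_i$ lie in $[-3/2,3/2]$. Since $\Phi$ is continuous for $N\ge2$ and integer-valued for $N=1$, (P2) holds.

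\smallskip
\emph{Step 4: proof of {\rm(i)}.}
Let $i,i'$ be as in \eqref{pair}. If $\delta>0$, then the left endpoint of $J_i$ is positive and the right endpoint of $J_{i'}$ is less than $|I_i|$. If $\delta<0$, the same is true with $i$ and $i'$ exchanged. So for $\delta\ne0$ the set $J_i\cap J_{i'}$ lies in the interior of $I_i$. For $\delta=0$ and $N=1$ we have $J_i=J_{i'}=I_i$. In both cases
$$
\inf_{\xi\in Q\setminus I_i}\big(\Phi(u_i^*+\xi)+\Phi(u_{i'}^*+\xi)\big)>0 .
$$
Let $z$ be $t$-confined, and let $z^\circ$ be obtained by setting to zero all $z_i(\gamma)$ with $t+\gamma^*\notin I_i$. At such a point $\gamma$, the second term of $\E_t(z)$ controls at least one of $z_i(\gamma)$ and $z_{i'}(\gamma)$, and the first term controls their sum. Hence $\|z-z^\circ\|^2\lesssim\E_t(z)$. By Lemma \ref{strip}(i),
$$
\|z^\circ\|^2\lesssim\|Lz^\circ\|^2\lesssim\|Lz\|^2+\|z-z^\circ\|^2\lesssim\E_t(z).
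$$
Proposition \ref{embed}(i) gives the frame property.

\smallskip
\emph{Step 5: proof of {\rm(ii)} and {\rm(iii)}.}
Let $\delta=0$. For (ii), choose $t_0\notin a\Z+b\Z$, and take the finitely supported vector $z$ of Lemma \ref{strip}(ii) for $t_0$. Whenever $z_i(\gamma)\ne0$, the point $t_0+\gamma^*$ is interior to $I_i$, because the endpoints of $I_i$ lie in $a\Z+b\Z$. By \eqref{J}, the point $t+\gamma^*$ stays in $J_i$ under all small changes of $t$, $a$ and $b$. So the same $z$ satisfies $\E_t(z)=0$ for all nearby values, and Proposition \ref{embed}(ii) applies.

For (iii), we have $J_i=I_i$, so $\E_t(z)=\|Lz\|^2$ for $t$-admissible $z$. The conclusion follows from Lemma \ref{strip}(iii) and Proposition \ref{embed}(i).
\end{proof}

It remains to prove Lemma \ref{strip}.

\begin{proof}[Proof of Lemma \ref{strip}]
For each $n\in\Z$ there is exactly one $\gamma_n\in ne_1+\Z(e_0+e_1)$ with $t+\gamma_n^*\in[-x,y)$. The points $t+\gamma_n^*$ form an orbit of $R$, and we let $s$ be its word. Then $\gamma_{n+1}=\gamma_n+e_1$ if $s_n=0$, and $\gamma_{n+1}=\gamma_n-e_0$ if $s_n=1$.

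Given $w$, put $X(\gamma_n+e_0)=w_n$ if $s_n=0$, put $Y(\gamma_n)=w_n$ if $s_n=1$, and let $X,Y$ vanish elsewhere. This is an isometry onto the pairs of $\C^r$-valued sequences supported where $t+\gamma^*$ lies in $[0,x)$ and in $[0,y)$, respectively. Consider the expressions
$$
H_0X(\gamma),\qquad H_1Y(\gamma),
$$
$$
G\big(X(\gamma+e_0)+Y(\gamma)\big)-F\big(X(\gamma+e_0-e_1)+Y(\gamma+e_0)\big).
$$
The last one equals $Gw_{n+1}-Fw_n$ at $\gamma=\gamma_{n+1}$, and it vanishes at all other points. So the total norm of these expressions is $\|D_sw\|$.

Clear denominators, and remove the coefficients as in Remark \ref{signs}, with unweighted expressions $z'+z_i$. Give each copy the interval of its original. Finally, adjoin to every unknown $z_i$ a partner $z_{i'}$ and the expression $z_i+z_{i'}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm4} in dimension one}\label{sec53}
Enumerate the two-counter machines effectively, and let $m_n$ be the $n$-th odd prime. Let $V^{(n)}$ and $M^{(n)}$ be the data of Lemma \ref{strip} for $\Sigma_{m_n}$. Let $k_n$ be the least integer $k\ge n$ with
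$$
2^{k-2}>20\big(\#V^{(n)}+M^{(n)}\big)+20.
$$
Let $a_k$ be the least integer greater than $k$ such that, for each of the finitely many $n$ with $k_n\le k$,
$$
a_k\equiv\begin{cases}1\pmod{m_n}&\text{if the $n$-th machine halts within $k$ steps,}\\0\pmod{m_n}&\text{otherwise.}\end{cases}
$$
It exists by the Chinese remainder theorem. The number $b=[a_1;a_2,\ldots]>2$ is irrational and computable.

Given $n$, apply Remark \ref{standard} with $a=1$ and $k=k_n$. All partial quotients are at least two, so $r_{k-1}\le2^{2-k}$ before the dilation, and \eqref{room} holds. Use Lemma \ref{strip} for $\Sigma_{m_n}$ with $x=1$ and $y=\alpha$. Take all weights equal to $\chi_{[-8,8]}$, and let $\phi_0$ be the characteristic function of $[0,a)\setminus\bigcup_i(u_i^*+I_i)$ in the dilated variables. After the dilation is undone, \eqref{phi} is the characteristic function of a finite union of intervals with endpoints in $\Z+b\Z$, computable from $n$.

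With $z^\circ$ as in Step 4 above, we have $\E_t(z)=\|Lz\|^2+\|z-z^\circ\|^2$ for $t$-confined $z$. So the Gabor system is a frame if $\Sigma_{m_n}$ is stable at $\beta=y/(x+y)$, and it is not a frame if $\Sigma_{m_n}$ is unstable there. Here $x/y=[a_{k_n};a_{k_n+1},\ldots]$. By Proposition \ref{torsion}, the first case occurs if the $n$-th machine halts, and the second if it does not. \qed

\section{Gabor Systems in Higher Dimensions}\label{sec6}

In this section, we prove cases (II) and (III) of Theorem \ref{thm4}. The lattice is now prescribed, so the window has to carry the whole computation.

Let $\mathcal C=(-1/2,1/2)^d$. A \emph{walker} is a finite directed graph, with multiple edges allowed, and with distinct vertices ${\rm in}$ and ${\rm out}$. Each edge $f$ is labeled by vectors $m_f,n_f\in\{-1,0,1\}^d$ and by finitely many strict linear inequalities with rational coefficients.

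Fix an irrational $\alpha\in(0,1)$. Let $P_f$ be the open polytope of those $y\in\mathcal C$ that satisfy the inequalities and for which $y+m_f+\alpha n_f\in\mathcal C$. From a position $y\in P_f$ at the initial vertex of $f$, the walker may move to the position $y+m_f+\alpha n_f$ at the terminal vertex. It \emph{succeeds} for $\alpha$ if some sequence of moves, from some starting position, leads from ${\rm in}$ to ${\rm out}$.

\begin{prop}\label{walkframe}
Let $b>1$ be computable and irrational. From a walker one can compute an index $k$ and a window $\phi$, of either kind described in Theorem \ref{thm4}, such that $\G(\phi,\Z^d\times\Z^d/b)$ is a frame if and only if the walker succeeds for the number $\alpha=r_k/r_{k-1}$ of Remark \ref{standard}.
\end{prop}

\begin{prop}\label{machine}
Let $d\ge2$. From a two-counter machine one can compute a walker that succeeds for $\alpha$ if and only if the machine halts. This holds for every irrational $\alpha\in(0,1)$ if $d\ge3$, and for every such $\alpha$ with unbounded partial quotients if $d=2$.
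\end{prop}

The continued fraction of $1/\alpha$ is a tail of that of $b$. So the two propositions give cases (II) and (III) of Theorem \ref{thm4}. We prove them in the next two subsections.

\subsection{From walkers to frames}
We build a system whose only approximate solutions are slowly varying multiples of one fixed sequence. That sequence feeds a positive flow along the moves of the walker, and we require the flow to vanish at ${\rm out}$.

\begin{proof}[Proof of Proposition \ref{walkframe}]
For a bounded open polytope $P=\{l_1>0,\ldots,l_s>0\}$, with affine $l_j$, put $\rho_P=\chi_P$ if a characteristic function is wanted. Put $\rho_P=\prod_j(l_j)_+^{r+1}$ if a $C^r$ window is wanted. In both cases $\rho_P$ is positive exactly on $P$. Let $\psi=\rho_{(-1,1)^d}$ and $\rho=\rho_{(-3,3)^d}$, formed with the functions $1\pm y_j$ and $3\pm y_j$. Then $\rho\ge1$ on $Q$. Choose a positive integer $C\ge2\sum_f\sup\rho_{P_f}$ that works for all $\alpha\in(0,1)$.

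Identify $\Gamma$ with $\Z^d+\alpha\Z^d$ as in Remark \ref{standard}. For $\gamma=m+\alpha n$ write $n(\gamma)=n$ and $y=t+\gamma$, and put $\sigma_f=m_f+\alpha n_f$. The unknowns are a sequence $z$ and a sequence $c_v$ for each vertex $v$. For $y\in Q$ define
$$
(Tc)_v(\gamma)=\frac1{C\rho(y)}\sum_{f:\,v'\to v}\rho_{P_f}(y-\sigma_f)\,c_{v'}(\gamma-\sigma_f),
$$
and put $(Tc)_v(\gamma)=0$ for $y\notin Q$. The matrix $T$ has nonnegative entries, and its norm is at most $1/2$ on both $\ell^2$ and $\ell^\infty$. Consider the expressions
\begin{gather}
\psi(y+\sigma)z(\gamma)-\psi(y)z(\gamma+\sigma),\quad \sigma=m+\alpha n,\ |m|\le2,\ |n|\le1,\label{E1}\\
C\rho(y)\big(c_v-(Tc)_v-\delta_{v,{\rm in}}\,z\big)(\gamma),\quad v\ \text{a vertex},\label{E2}\\
\rho(y)\,c_{\rm out}(\gamma).\label{E3}
\end{gather}
By Remark \ref{signs} they yield a local system whose weights are translates of functions $\rho_P$. Its size does not depend on $\alpha$, so we can now choose $k$ for which \eqref{room} holds.

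The set $(-1,a+1)^d\setminus\bigcup_i(u_i^*+[-1,1]^d)$ is a finite union of open boxes $P$. Let $\phi_0$ be its characteristic function, or in the $C^r$ case the sum of the functions $\rho_P$ over these boxes. Then (P2) holds, and $\Phi$ vanishes on $u_i^*+[-1,1]^d$. After the dilation is undone, \eqref{phi} is a window of the required kind. By Proposition \ref{embed} it suffices to prove two statements.
\begin{itemize}
\item[(a)] If the walker does not succeed, then for every $t$ the system \eqref{E1}--\eqref{E3} is not bounded below on the vectors supported where $|y|<1$.
\item[(b)] If the walker succeeds, then the system is bounded below on the $t$-confined vectors, uniformly in $t$.
\end{itemize}

Let $h=\sum_{j\ge0}T^jh^0$, where $h^0_v(\gamma)=\delta_{v,{\rm in}}\psi(y)$. The value $h_v(\gamma)$ depends only on $v$ and $y$, and we write it as $h_v(y)$. The functions $h_v$ are bounded and vanish for $|y|\ge1$. Moreover, $h_{\rm out}(y)$ is a sum of positive terms, one for each successful sequence of moves ending at $y$. So $h_{\rm out}=0$ if the walker does not succeed. If it succeeds, then $h_{\rm out}$ is bounded away from zero on a nonempty open set $O\subset\mathcal C$, because the $P_f$ are open.

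For $\zeta\in\ell^2(\Z^d)$ put
$$
z^\zeta(\gamma)=\psi(y)\zeta(n(\gamma)),\qquad c_v^\zeta(\gamma)=h_v(y)\zeta(n(\gamma)).
$$
For each $n\in\Z^d$, only boundedly many $\gamma$ with $n(\gamma)=n$ have $|y|\le8$. Exactly one of them, $\gamma_n$, has $y_n:=t+\gamma_n\in[-1/2,1/2)^d$, and $\psi(y_n)\gtrsim1$. Hence $\|(z^\zeta,c^\zeta)\|\asymp\|\zeta\|$. The pair $(\psi,h)$ annihilates \eqref{E1} and \eqref{E2}, and every shift changes $n(\gamma)$ by at most one in each coordinate. Therefore
\begin{equation}\label{grad}
\text{\eqref{E1} and \eqref{E2}, evaluated at $(z^\zeta,c^\zeta)$, have norm}\ \lesssim\|\nabla\zeta\|,
\end{equation}
where $\nabla$ is the discrete gradient. If $h_{\rm out}=0$, then \eqref{E3} vanishes at $(z^\zeta,c^\zeta)$. Taking for $\zeta$ the characteristic functions of large cubes proves (a).

For (b), let $(z,c)$ be $t$-confined, and let $\varepsilon$ be the total norm of \eqref{E1}--\eqref{E3}. Put $\zeta(n)=z(\gamma_n)/\psi(y_n)$. At $\gamma_n$, the expression \eqref{E1} equals
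$$
\psi(y_n)\big(\psi(y_n+\sigma)\zeta(n)-z(\gamma_n+\sigma)\big).
$$
The shifts $\sigma\in\Z^d$ give $\|z-z^\zeta\|\lesssim\varepsilon$. The shifts $\sigma=\gamma_{n'}-\gamma_n$, for neighbors $n,n'$, give $\|\nabla\zeta\|\lesssim\varepsilon$. By \eqref{grad}, \eqref{E2} and the invertibility of $I-T$, it follows that $\|c-c^\zeta\|\lesssim\varepsilon$. Then \eqref{E3} yields
$$
\sum_{n:\ y_n\in O}|\zeta(n)|^2\lesssim\varepsilon^2 .
$$
As $\alpha$ is irrational, finitely many translates of $O$ by $\alpha\Z^d$ cover the torus $\R^d/\Z^d$. So every point of $\Z^d$ is within a bounded distance of $\{n:y_n\in O\}$, uniformly in $t$. Together with $\|\nabla\zeta\|\lesssim\varepsilon$, this gives $\|\zeta\|\lesssim\varepsilon$. Hence $\|(z,c)\|\lesssim\varepsilon$.
\end{proof}

\subsection{From machines to walkers}

\begin{proof}[Proof of Proposition \ref{machine}]
We describe walkers as programs. The vertices provide a finite memory, which includes the current instruction of the machine. Using parallel edges, a walker can \emph{turn} a coordinate forward or backward, that is, add $\pm\alpha$ to it modulo one. It can also check that its position lies in a finite union of open rational polytopes. If no move is allowed, it is stuck. It passes to ${\rm out}$ when the simulated machine halts.

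\smallskip
\emph{Case 1: $d\ge3$.}
Call the first three coordinates $u,v,w$. The walker starts by checking $0<u<w$ and $0<v<w$, and it never changes $w$. To increase the first counter, it turns $u$ forward and checks $u\notin[0,w]$. To test this counter, it either checks $0<u<w$ and reports zero, or checks $u\notin[0,w]$, turns $u$ backward and reports a positive value. The second counter is treated in the same way with $v$.

Let $u_0$ be the starting value of $u$. By induction, when the first counter equals $n$, we have $u\equiv u_0+n\alpha$ modulo one, and $u_0+j\alpha\notin[0,w]+\Z$ for $1\le j\le n$. So all reports are correct, and success implies halting.

Conversely, suppose that the machine halts with its counters never exceeding $K\ge1$. Choose $0<w<\min_{1\le j\le K}\|j\alpha\|_\Z$, and choose $u,v\in(0,w)$ outside $1/2+\Z+\alpha\Z$. From this position the walker can follow the whole computation.

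\smallskip
\emph{Case 2: $d=2$.}
There is no spare coordinate to store a scale, so each of the coordinates $u,v$ will serve as the scale for the other. Let
$$
\mathcal S=\{(u,v):\ |u|<16|v|,\ |v|<16|u|,\ \max(|u|,|v|)<1/100\}.
$$
A \emph{hop} of $u$ starts in $\mathcal S$, turns $u$ one or more times in a single direction, and ends in $\mathcal S$. At every intermediate position the walker checks $|u|>32|v|$. Hops of $v$ are defined symmetrically.

A hop has a displacement $m+n\alpha$, where $|n|\ge1$ is the number of turns. We call $(m,n)$ its \emph{vector}. Its \emph{scale} $s$ is the absolute value of the coordinate that stays fixed. From the definition,
\begin{equation}\label{hop}
|m+n\alpha|<32s,\qquad \|j\alpha\|_\Z>16s\quad\text{for }0<j<|n|.
\end{equation}
The points $j\alpha$, $0\le j<|n|$, are thus $16s$-separated on the circle, and $16s<1$. Hence $|n|<1/(16s)$. The vector $(m,n)$ is primitive, since dividing it by a common factor would contradict \eqref{hop}.

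Let two consecutive hops have vectors $(m,n)$, $(m',n')$ and scales $s,s'$. Both scales are absolute values of coordinates of one point of $\mathcal S$. Therefore
\begin{align}\label{det}
|mn'-m'n|&\le|n'|\,|m+n\alpha|+|n|\,|m'+n'\alpha|\\
&<2s/s'+2s'/s<64 .\nonumber
\end{align}

At the start the walker chooses a class $\bar\xi\in(\Z/64\Z)^2$ and stores it. During each hop it keeps track of the vector modulo $64$. A \emph{positive} hop is required to have class $\bar\xi$, and a \emph{negative} hop to have class $-\bar\xi$.

Reverse the sign of the vectors of the negative hops. Then consecutive vectors are congruent modulo $64$, so their determinant vanishes by \eqref{det}. Being primitive, they agree up to sign. A primitive vector is not congruent to its negative modulo $64$, so they are equal. Consequently, along any sequence of moves there is one number $\eta$ such that every positive hop has displacement $\eta$ and every negative hop has displacement $-\eta$.

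Put $X=2u-v$ and $Y=2v-u$. To \emph{raise} $X$, the walker makes two positive hops of $u$ and one of $v$. This adds $3\eta$ to $X$ and leaves $Y$ unchanged. To \emph{lower} $X$, it uses negative hops instead. It raises and lowers $Y$ symmetrically.

The walker begins by checking $X>0$, lowering $X$, checking $X<0$, and raising $X$ again. It does the same for $Y$. This forces $\eta>0$ and $0<X,Y<3\eta$. From then on the counters are
$$
c_1=\lfloor X/(3\eta)\rfloor,\qquad c_2=\lfloor Y/(3\eta)\rfloor.
$$
To increase $c_1$, the walker raises $X$. To test $c_1$, it lowers $X$. If then $X>0$, it reports a positive value. If $X<0$, it raises $X$ again and reports zero. The counter $c_2$ is treated in the same way. All reports are correct, so success implies halting.

Conversely, suppose that the machine halts with its counters never exceeding $K$, and put $K'=3K+3$. The denominators $q_i$ of the convergents of $\alpha$ satisfy $\|j\alpha\|_\Z\ge\|q_{i-1}\alpha\|_\Z$ for $0<j<q_i$. Moreover, $\|q_{i-1}\alpha\|_\Z/\|q_i\alpha\|_\Z$ exceeds the next partial quotient. So there is $n\ge2$ such that $\eta:=\|n\alpha\|_\Z$ satisfies
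\begin{equation}\label{best}
\|j\alpha\|_\Z>100K'\eta\qquad\text{for }0<j<n .
\end{equation}
In particular $K'\eta<1/200$. Let $\bar\xi$ be the class of the vector with displacement $\eta$. Start at $(\eta/2,\eta/2)$, and let every hop consist of $n$ turns in the appropriate direction. The counters $(c_1,c_2)$ then correspond to the point
$$
(u_0,v_0)=\eta\,(1/2+2c_1+c_2,\ 1/2+c_1+2c_2),
$$
for which $u_0\le2v_0$ and $v_0\le2u_0$.

Each endpoint $(u,v)$ of a hop lies in $\eta(\Z+1/2)^2$, within distance $2\eta$ of such a point. Hence $\eta/2\le|u|,|v|\le K'\eta$, and
$$
|u|\le2|v|+6\eta\le14|v|,\qquad |v|\le2|u|+6\eta\le14|u|.
$$
So the endpoints lie in $\mathcal S$. By \eqref{best}, at the intermediate positions the moving coordinate has absolute value greater than $99K'\eta$, which exceeds $32$ times the scale. Also $X$ and $Y$ are nonzero at the endpoints. Thus all checks are passed. They are finitely many strict inequalities, so we may perturb the starting point slightly to ensure that no turn lands on the boundary of $\mathcal C$. Hence the walker succeeds.
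\end{proof}

\end{document}
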